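\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\overline{\Phi}}

\title{Davies' test with the observed total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The significance of the maximum of a Gaussian process is often assessed with Rice's formula, which involves the expected total variation of the process. Davies (1987) proposed using the total variation of the observed path instead, so that no correlations need to be known. We show that the resulting test, at nominal level $\alpha$, has size at most $\alpha K(\alpha)$, where $K$ is explicit and tends to one as $\alpha\to0$. The bound holds for every correlation structure and any number of test statistics. It implies that twice Davies' quantity is a valid p-value at all levels up to 5\%. For a threshold chosen in advance, we show that the substitution needs no correction. Finally, we show that the analogous substitution of an observed number of upcrossings can give a size of $\alpha^{1/4+o(1)}$.
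\end{abstract}

\section{Introduction}

Many testing problems contain a parameter that has no meaning under the null hypothesis, such as the position of a breakpoint, the frequency of a periodic signal or the mass of a new particle; see, e.g., \citet{Davies77,Hansen,Gross}. A standard approach is to compute a standardised statistic $Z(t)$ for each candidate value $t$ and to reject when $M=\max_t Z(t)$ is large. The search over $t$ creates a multiple comparison problem, whose severity depends on how the statistics are correlated.

Let $\phi$ and $\Pb$ denote the standard normal density and upper tail probability. If $Z$ is a smooth Gaussian process with mean zero and variance one, the formula of \citet{Rice} gives
\begin{equation}\label{rice}
\Pr(M>u)\le \Pb(u)+\tfrac12\,\phi(u)\,\E(V),
\end{equation}
where $V$ is the total variation of the path \citep{Davies77}. The expectation depends on the correlation function, which is often unknown or inconvenient to derive. \citet{Davies87} therefore suggested dropping the expectation and reporting
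\begin{equation}\label{davies}
p(M,V),\qquad\text{where}\quad p(u,v)=\Pb(u)+\tfrac12\,\phi(u)\,v .
\end{equation}
This quantity can be computed from a plot of the statistics alone. It is in routine use, for instance in the test for a change of slope in the \texttt{segmented} package \citep{Muggeo}.

Davies offered \eqref{davies} as a quick approximation, and its validity does not follow from \eqref{rice}. A single path need not give a precise estimate of $\E(V)$: if a common factor drives the increments, $V$ is often a small fraction of its mean, however many statistics are computed. Moreover, $V$ and $M$ come from the same path, so the critical value depends on the statistic that is compared with it. To our knowledge, no bound on the size of this test has been proved that is uniform over correlation structures and grids, even up to a constant factor.

Existing guarantees need more information. The bounds of \citet{Hunter}, \citet{Worsley}, \citet{Naiman} and \citet{Efron} take the correlations as known. \citet{Hansen} and \citet{Telschow} estimate them, or the roughness of the process, from a sample, and their justification is asymptotic in the sample size. \citet{Gross} and \citet{Algeri} estimate an expected number of upcrossings from paths simulated under the null hypothesis.

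We prove that the worst-case size of Davies' test is $\alpha\{1+o(1)\}$ as the nominal level $\alpha$ tends to zero, and we give an explicit bound at every level up to 10\%. The proof has two parts. First, reweighting a Gaussian law by the reciprocal of an affine function of $V$ produces a mixture of Gaussian laws with smaller variances. This uses the normal scale mixture representation of the Laplace density \citep{Andrews}; see \citet{Eskenazis} for other transfers of Gaussian inequalities by mixing. Second, we derive a version of \eqref{rice} that allows for such smaller variances and for a level that depends on the path. Here we count crossings of a threshold that varies over the domain, a device found in \citet{Cramer} and used for confidence bands by \citet{Liebl}.

Section \ref{theory} states the setting and the main results, and Section \ref{levels} evaluates the bound at common levels. Section \ref{counts} shows that observed upcrossing counts cannot take the place of $V$. Section \ref{discussion} discusses what remains open. All proofs are in the appendices.

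\section{Theory: Rice's bound without the expectation}\label{theory}

\subsection{Setting and notation}

We use the search for a breakpoint as a running example. There, $Z_k$ is the standardised estimate of the change of slope at the $k$th candidate position, and the null hypothesis is that the slope never changes. We assume the following under the null hypothesis.

\medskip
\noindent\textsc{Assumption 1 (Gaussian statistics)}

\noindent One of the following holds.
\begin{itemize}
\item[a.] $Z=(Z_0,\dots,Z_n)$, $n\ge1$, is a Gaussian vector with mean zero and all variances at most one. We then set $M=\max_k Z_k$ and $V=\sum_{k=1}^n|Z_k-Z_{k-1}|$.
\item[b.] $Z=\{Z(t):t\in[0,1]\}$ is a Gaussian process with continuous paths, mean zero and all variances at most one. Then $M$ is its maximum and $V\in[0,\infty]$ its total variation.
\end{itemize}

The correlations are unrestricted, and the covariance may be singular. Part a covers any finite family of jointly normal $z$-statistics, listed in an order that does not depend on their values. We use the conventions $p(u,\infty)=\infty$ and $1/\infty=0$, and write $\kappa=\sqrt{2/\pi}$ for the mean absolute value of a standard normal variable.

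\subsection{Validity of the test}

We begin with a threshold that is fixed before the data are seen. Inequality \eqref{rice} bounds a ratio of two expectations by one. Our first result says that the expectation of the ratio has the same bound.

\begin{theorem}\label{thm1}
Let Assumption 1 hold, and let $u\ge1/\kappa\approx1.253$. Then
\begin{equation}\label{evalue}
\E\left[\frac{\mathbf 1\{M>u\}}{p(u,V)}\right]\le1 .
\end{equation}
\end{theorem}

The proof is in Appendix \ref{proof1}. The ratio in \eqref{evalue} is thus an e-value in the sense of \citet{Vovk}. By Markov's inequality, the test that rejects when $M>u$ and $p(u,V)\le\alpha$ has size at most $\alpha$.

Davies' test evaluates $p$ at the observed maximum, which requires a further argument. For $0<\alpha<\Pb(1/\kappa)\approx0.105$, let $z_\alpha$ solve $\Pb(z_\alpha)=\alpha$, and define
\begin{equation}\label{constants}
\begin{aligned}
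\beta(\alpha)&=1+\max_{z\ge z_\alpha}\left\{\frac{\phi(z)}{\phi(z_\alpha)}-\frac{\Pb(z)}{\alpha}\right\},\\
D(\alpha)&=\min_{z\ge z_\alpha}\left\{\kappa z+\frac{\phi(z)}{\beta(\alpha)\,\phi(z_\alpha)}\right\},\\
K(\alpha)&=\frac{\beta(\alpha)\,D(\alpha)}{D(\alpha)-1}.
\end{aligned}
\end{equation}
Note that $D(\alpha)>\kappa z_\alpha>1$, and that these quantities depend on $\alpha$ only.

\begin{theorem}\label{thm2}
Let Assumption 1 hold, and let $0<\alpha\le0.1$. Then
\begin{equation}\label{main}
\Pr\{p(M,V)\le\alpha\}\le\alpha K(\alpha).
\end{equation}
The function $K$ is nondecreasing in $\alpha$ and satisfies
\begin{equation}\label{closed}
K(\alpha)\le\left(1+\frac{1}{e z_\alpha^2}\right)\left(1-\frac{1}{\kappa z_\alpha}\right)^{-1}.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{proof2}. If all statistics equal the same standard normal variable, then $V=0$ and the size is exactly $\alpha$. Since $z_\alpha^2\sim2\log(1/\alpha)$, Theorem \ref{thm2} determines the worst case to first order.

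\begin{corollary}
With the supremum taken over all $Z$ satisfying Assumption 1,
\[
1\le\sup_Z\frac{\Pr\{p(M,V)\le\alpha\}}{\alpha}\le1+O\left(\frac{1}{\sqrt{\log(1/\alpha)}}\right),\qquad\alpha\to0 .
\]
\end{corollary}

When the sign of the change of slope is not specified, one uses $M^*=\max|Z|$ and reports $p^*=2p(M^*,V)$, where $V$ is still the variation of the signed statistics. If $p^*\le\alpha$, then the one-sided test rejects at level $\alpha/2$ for $Z$ or for $-Z$. Hence
\begin{equation}\label{twosided}
\Pr(p^*\le\alpha)\le\alpha K(\alpha/2),\qquad0<\alpha\le0.2 .
\end{equation}

In many models the statistics are only asymptotically normal. On a fixed grid the rejection regions above are closed sets. Therefore \eqref{main} and \eqref{twosided} bound the limit superior of the rejection probability whenever the statistics converge in distribution to a vector satisfying Assumption 1a.

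\section{The bound at common significance levels}\label{levels}

The constants in \eqref{constants} are easy to evaluate. Differentiation shows that the maximum defining $\beta$ is attained at $z=\phi(z_\alpha)/\alpha$, and the function minimised in $D$ is convex on $[z_\alpha,\infty)$. Table \ref{tab} gives some values. Its last column is the five-sigma level used in particle physics.

\begin{table}[h]
\centering
\caption{The constants in \eqref{constants}. Values of $K$ are rounded upwards.}\label{tab}
\medskip
\begin{tabular}{lcccccc}
\hline\hline
$\alpha$ & 0.1 & 0.05 & 0.025 & 0.01 & 0.001 & $\Pb(5)$\\
\hline
$\beta(\alpha)$ & 1.09 & 1.07 & 1.06 & 1.04 & 1.03 & 1.01\\
$D(\alpha)$ & 1.85 & 2.07 & 2.28 & 2.52 & 3.04 & 4.43\\
$K(\alpha)$ & 2.4 & 2.07 & 1.89 & 1.74 & 1.54 & 1.31\\
\hline
\end{tabular}
\end{table}

Because $K$ is nondecreasing and $K(0.025)<2$, applying \eqref{main} and \eqref{twosided} at level $\alpha/2$ gives a simple rule.

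\begin{corollary}
Under Assumption 1, $\Pr\{2p(M,V)\le\alpha\}\le\alpha$ for all $\alpha\le0.05$, and $\Pr(2p^*\le\alpha)\le\alpha$ for all $\alpha\le0.1$.
\end{corollary}

In the breakpoint example, doubling the reported value thus gives a valid test, whatever the design and however fine the grid of candidate positions. The Bonferroni correction also needs no correlations, but it grows without bound as the grid is refined. In contrast, $V$ converges to a finite limit when the underlying path is smooth.

\section{Upcrossing counts in place of the total variation}\label{counts}

Rice's bound can also be written in terms of the expected number of upcrossings of a low reference level $r\ge0$ \citep{Gross}. When simulation is costly, it has been suggested that these upcrossings be counted in the data \citep{LHC}. This substitution looks similar to \eqref{davies}, but it has no comparable guarantee.

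Let $N$ be the number of indices $k$ with $Z_{k-1}\le r<Z_k$. We add one to the count, so that the correction never vanishes, and consider
\[
q=\Pb(M)+(N+1)\exp\{-(M^2-r^2)/2\}.
\]

\begin{proposition}\label{prop}
Fix $r\ge0$. For $0<\alpha<1$, let $u_*>r$ solve $\Pb(u_*)+\exp\{-(u_*^2-r^2)/2\}=\alpha$. Then, over Gaussian vectors of any length with mean zero and unit variances,
\[
\sup_Z\Pr(q\le\alpha)\ge\Pb\left(\frac{u_*+r}{2}\right).
\]
The right-hand side equals $\alpha^{1/4+o(1)}$ as $\alpha\to0$.
\end{proposition}

The proof is in Appendix \ref{proof3}. For $r=0$ and the five-sigma level $\alpha\approx2.9\times10^{-7}$, the lower bound is about $0.003$. The proposition concerns a count taken from the observed path. It does not affect the method of \citet{Gross} when the expected count is obtained by simulation.

\section{Discussion}\label{discussion}

We have shown that the total variation of one Gaussian path is enough to calibrate the maximum of that same path, whatever the correlations are. For a prespecified threshold no correction is needed. For Davies' test, the size exceeds the nominal level by at most an explicit factor, which tends to one at small levels.

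We have not proved that the uncorrected test has size at most $\alpha$ at a given level such as 5\%, and we know of no example in which it exceeds that level. The values in Table \ref{tab} are upper bounds only. Most of their excess over one arises from a worst-case bound on how quickly $V$ can increase with the statistic that crosses the threshold.

\citet{Davies87} also proposed a version of \eqref{davies} for chi-squared processes, and \citet{Davies02} treated linear models with unknown variance. The chi-squared version, and finite sample inference with an estimated variance, are not covered here. In the chi-squared case, $V$ is the variation of the norm of a Gaussian process, to which our mixture representation does not apply.

\appendix

\section{Two lemmas}\label{lemmas}

Fix $n\ge1$. Let $\mathcal G_n$ be the set of Gaussian laws on $\mathbb R^{n+1}$ with mean zero, positive definite covariance matrix and all variances at most one. We regard $M$ and $V$ as functions on $\mathbb R^{n+1}$, and write $\Delta_k=Z_k-Z_{k-1}$.

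\subsection{Reweighting by the total variation}

\begin{lemma}\label{mix}
Let $c>0$ and $W=c+V/2$. Let $f\ge0$ be a measurable function on $\mathbb R^{n+1}$ such that $\E_Q(f)\le C\,\E_Q(W)$ for all $Q\in\mathcal G_n$. Then $\E_P(f/W)\le C$ for all $P\in\mathcal G_n$.
\end{lemma}

\noindent\textit{Proof.} For a standard normal $\xi$ and real $y$, we have the classical identity $\E\exp\{-y^2/(2\xi^2)\}=e^{-|y|}$. With independent standard normal $\xi_1,\dots,\xi_n$, it gives
\[
\frac1W=\int_0^\infty e^{-\lambda c}\prod_{k=1}^ne^{-\lambda|\Delta_k|/2}\,d\lambda
=\int_0^\infty e^{-\lambda c}\,\E_\xi\exp\left(-\sum_{k=1}^n\frac{\lambda^2\Delta_k^2}{8\xi_k^2}\right)d\lambda .
\]
Hence there is a finite measure $\nu$ on positive semidefinite matrices $H$ such that $1/W(z)=\int e^{-z^THz/2}\,\nu(dH)$ for all $z\in\mathbb R^{n+1}$.

Let $P$ have covariance matrix $\Sigma$. Then $e^{-z^THz/2}P(dz)=k_H\,Q_H(dz)$, where $k_H>0$ and $Q_H$ is the centred Gaussian law with covariance matrix $(\Sigma^{-1}+H)^{-1}$. This matrix is positive definite and at most $\Sigma$ in the semidefinite order, so $Q_H\in\mathcal G_n$. By Tonelli's theorem,
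\[
\E_P\left(\frac fW\right)=\int k_H\,\E_{Q_H}(f)\,\nu(dH)\le C\int k_H\,\E_{Q_H}(W)\,\nu(dH)=C\,\E_P\left(\frac WW\right)=C .
\]
\hfill$\square$

\subsection{A Rice bound with a random level}

Let $Z$ have a law in $\mathcal G_n$, and extend it to $Z(t)$, $t\in[0,n]$, by linear interpolation. The standard deviation $\sigma(t)$ of $Z(t)$ is positive because the covariance matrix is positive definite. It is at most one by the triangle inequality, and it is smooth on each interval $[k-1,k]$. Put
\[
X(t)=Z(t)/\sigma(t),\qquad b(t)=\operatorname{Cov}\{Z,X(t)\}\in\mathbb R^{n+1}.
\]
By a \emph{regression line} we mean a map $x\mapsto y+x\,b(t)$, $x\in\mathbb R$, with $y\in\mathbb R^{n+1}$ and $t\in[0,n]$. Along such a line, a function on $\mathbb R^{n+1}$ is viewed as a function of $x$.

\begin{lemma}\label{cross}
Let $z_0\ge1/\kappa$, and let $U\ge z_0$ and $\omega\ge0$ be measurable real functions on $\mathbb R^{n+1}$. Suppose that there are constants $C_0,C_1\ge0$ such that, along every regression line,
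\begin{itemize}
\item[(i)] the function $x-U(x)$ is locally Lipschitz and nondecreasing, and for almost all $x$,
\[
\omega(x)\,\phi\{U(x)\}\le C_1\{1-U'(x)\};
\]
\item[(ii)] $\int\omega(x)\,\mathbf 1\{x>U(x)\}\,\phi(x)\,dx\le C_0$.
\end{itemize}
Then $\E[\omega\,\mathbf 1\{M>U\}]\le C_0+C_1\E(V)/2$.
\end{lemma}

\noindent\textit{Proof.} Define
\[
\mu(t)=\frac{\log\sigma(t)}{z_0}\le0,\qquad Y(t)=X(t)+\mu(t).
\]
We suppress $t$ where convenient.

\medskip
\noindent\textit{Step 1: $Y$ exceeds $U$ whenever $Z$ does.} If $Z(t)\ge z_0$, then the inequalities $\log(1/\sigma)\le1/\sigma-1$ and $z_0>1$ give
\[
Y(t)-Z(t)=Z(t)\left(\frac1\sigma-1\right)-\frac{\log(1/\sigma)}{z_0}\ge\left(z_0-\frac1{z_0}\right)\left(\frac1\sigma-1\right)\ge0 .
\]
Since $U\ge z_0$, the event $M>U$ implies $\max_tY(t)>U$.

\medskip
\noindent\textit{Step 2: the speed of $Y$.} Let $t$ be a non-integer. Because $X$ has constant variance, $X'(t)$ and $X(t)$ are uncorrelated and hence independent. The function $h(s)=\E|\sigma X'+s|$ is even and convex, so it is nondecreasing in $|s|$. We have $Z'=\sigma X'+\sigma'X$. Conditioning on $X'$ and the sign of $X$, Jensen's inequality gives $\E|Z'|\ge h(\kappa\sigma')$. On the other hand, $\sigma Y'=\sigma X'+\sigma'/z_0$ and $1/z_0\le\kappa$. Therefore
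\begin{equation}\label{speed}
\sigma(t)\,\E|Y'(t)|=h(\sigma'/z_0)\le\E|Z'(t)| .
\end{equation}

\medskip
\noindent\textit{Step 3: counting crossings.} For $\varepsilon>0$, let $G_\varepsilon(t)=\min[1,\{Y(t)-U\}_+/\varepsilon]$, where $U=U(Z)$ does not depend on $t$. This function is absolutely continuous in $t$. Integrating from each endpoint to a point where it is largest yields
\begin{equation}\label{path}
2\max_tG_\varepsilon(t)\le G_\varepsilon(0)+G_\varepsilon(n)+\frac1\varepsilon\int_0^n\mathbf 1\{0<Y(t)-U<\varepsilon\}\,|Y'(t)|\,dt .
\end{equation}
We multiply by $\omega(Z)$ and take expectations. For fixed $t$, write $Z=Z^\perp+X(t)\,b(t)$, where $Z^\perp$ is independent of $X(t)$. Given $Z^\perp$, the vector $Z$ lies on a regression line, with $x=X(t)$ standard normal.

Since $\mu\le0$, we have $G_\varepsilon(t)\le\mathbf 1\{X(t)>U\}$. By (ii), each of the two endpoint terms in \eqref{path} contributes at most $C_0$.

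For non-integer $t$, the variable $X'(t)$ is a linear function of $Z$ that is uncorrelated with $X(t)$. It is therefore a function of $Z^\perp$ alone, and so is $Y'(t)$. If $x+\mu>U$, then
\[
\phi(x)\le\phi(U+|\mu|)\le\phi(U)\,e^{-z_0|\mu|}=\sigma\,\phi(U).
\]
Set $g(x)=x+\mu-U(x)$. By (i), $g$ is locally Lipschitz and nondecreasing, and
\[
\int\omega(x)\,\mathbf 1\{0<g(x)<\varepsilon\}\,\phi(x)\,dx\le\sigma C_1\int\mathbf 1\{0<g(x)<\varepsilon\}\,g'(x)\,dx\le\sigma C_1\varepsilon .
\]
By \eqref{speed}, the last term in \eqref{path} thus contributes at most
\[
C_1\int_0^n\sigma(t)\,\E|Y'(t)|\,dt\le C_1\int_0^n\E|Z'(t)|\,dt=C_1\E(V).
\]
We conclude that $\E\{\omega\max_tG_\varepsilon(t)\}\le C_0+C_1\E(V)/2$. As $\varepsilon\downarrow0$, the maximum increases to $\mathbf 1\{\max_tY(t)>U\}$. Monotone convergence and Step 1 complete the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm1}}\label{proof1}

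\subsection{Reduction to nondegenerate vectors}\label{reduction}

Let $F\ge0$ be lower semicontinuous on $\mathbb R\times[0,\infty]$, and suppose that $\E F(M,V)\le C$ for all laws in $\mathcal G_n$ and all $n$. We claim that the same bound holds under Assumption 1.

Under part a, approximate $Z$ by $(1-1/j)Z+\xi/j$, where $\xi$ is an independent standard Gaussian vector. These vectors have laws in $\mathcal G_n$ and converge to $Z$ almost surely, so Fatou's lemma gives the bound. Under part b, restrict $Z$ to the dyadic grids. By continuity of the paths, the maximum and the variation on these grids increase to $M$ and $V$, and Fatou's lemma applies again.

\subsection{The inequality for a fixed threshold}

Let $a(z)=\Pb(z)/\phi(z)$ be Mills' ratio. Apply Lemma \ref{cross} with $U=z_0=u$, $\omega=1$, $C_0=\Pb(u)$ and $C_1=\phi(u)$. For all $Q\in\mathcal G_n$ this gives
\[
\E_Q\left[\frac{\mathbf 1\{M>u\}}{\phi(u)}\right]\le\E_Q\{a(u)+V/2\}.
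\]
Lemma \ref{mix} with $c=a(u)$ and $C=1$ now yields \eqref{evalue} for all laws in $\mathcal G_n$. The integrand in \eqref{evalue} is lower semicontinuous in $(M,V)$, so Appendix \ref{reduction} completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm2}}\label{proof2}

The representation $a(z)=\int_0^\infty e^{-zs-s^2/2}\,ds$ shows that Mills' ratio is decreasing and log-convex. From $\Pb(y)\le\phi(y)/y$ we also get, for $z>0$,
\begin{equation}\label{mills}
\phi(z)-z\,\Pb(z)=\int_z^\infty(x-z)\,\phi(x)\,dx=\int_z^\infty\Pb(y)\,dy\le\frac{\Pb(z)}{z}.
\end{equation}
Fix $0<\alpha<\Pb(1/\kappa)$, and write $\beta=\beta(\alpha)$ and $D=D(\alpha)$.

\subsection{Enlarging the rejection region}

Let $c=a(z_\alpha)=\alpha/\phi(z_\alpha)$ and $W=c+V/2$. For $w\ge0$, define
\[
T(w)=\min\{z\ge z_\alpha:\ w\,\phi(z)\le\beta\alpha\}.
\]
The function $T$ is continuous and nondecreasing. It equals $z_\alpha$ on $[0,\beta c]$, and $T'(w)=1/\{wT(w)\}$ for $w>\beta c$. Define the set
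\[
A=\{M>T(W)\}\subset\mathbb R^{n+1},
\]
which does not depend on the law of $Z$.

Suppose that $p(M,V)<\alpha$. Then $M>z_\alpha$, and the definition of $\beta$ gives
\[
W\phi(M)=p(M,V)+\alpha\left\{\frac{\phi(M)}{\phi(z_\alpha)}-\frac{\Pb(M)}{\alpha}\right\}<\beta\alpha .
\]
Both inequalities are strict, so $T(W)<M$. Hence
\begin{equation}\label{inclusion}
\{p(M,V)<\alpha\}\subset A .
\end{equation}

\subsection{A weighted bound for each Gaussian law}

Let $Z$ have law $Q\in\mathcal G_n$, and put
\[
\ell=\frac12\sum_{k=1}^n\{\operatorname{Var}(\Delta_k)\}^{1/2}>0,\qquad\text{so that}\quad\E_Q(W)=c+\kappa\ell .
\]
Along a regression line, $\Delta_k$ has slope $\operatorname{Cov}\{\Delta_k,X(t)\}$, which is at most $\{\operatorname{Var}(\Delta_k)\}^{1/2}$ in absolute value. Thus $W(x)$ is piecewise linear, with Lipschitz constant at most $\ell$.

Let $m>0$ be the unique solution of $mT(m)=\ell$. We will apply Lemma \ref{cross} with
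\[
z_0=T(m),\qquad\widetilde W=\max(W,m),\qquad U=T(\widetilde W),\qquad\omega=\widetilde W-m .
\]
Note that $U\ge z_0\ge z_\alpha>1/\kappa$, that $\ell=mz_0$, and that $\widetilde W\phi(U)\le\beta\alpha$.

\medskip
\noindent\textit{Condition (i).} Along a regression line, $U$ is Lipschitz and piecewise smooth. Almost everywhere,
\[
1-U'(x)\ge1-\frac{\ell}{\widetilde W\,T(\widetilde W)}\ge1-\frac{m}{\widetilde W}\ge0 .
\]
Moreover,
\[
\omega\,\phi(U)=\left(1-\frac m{\widetilde W}\right)\widetilde W\phi(U)\le\beta\alpha\left(1-\frac m{\widetilde W}\right).
\]
Thus (i) holds with $C_1=\beta\alpha$.

\medskip
\noindent\textit{Condition (ii).} Let $S=\{x:x>U(x)\}$. If $S$ is empty there is nothing to prove. Otherwise let $x_*=\inf S$ and $w_*=\widetilde W(x_*)$. By continuity, $x_*\ge U(x_*)\ge z_0$, and hence $w_*\phi(x_*)\le\beta\alpha$. For $x\ge x_*$ we have $0\le\omega(x)\le w_*-m+\ell(x-x_*)$. Using \eqref{mills} and $\ell/x_*\le m$,
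\[
\int_S\omega(x)\,\phi(x)\,dx\le\left(w_*-m+\frac\ell{x_*}\right)\Pb(x_*)\le w_*\Pb(x_*)\le\beta\alpha\,a(x_*)\le\beta\alpha c .
\]
Thus (ii) holds with $C_0=\beta\alpha c$.

\medskip
Where $\omega>0$, we have $U=T(W)$. Lemma \ref{cross} therefore gives
\begin{equation}\label{weighted}
\E_Q\{(W-m)_+\mathbf 1_A\}\le\beta\alpha\,\E_Q(W).
\end{equation}
Finally, $m\,\phi(z_0)\le\beta\alpha$ implies
\begin{equation}\label{msmall}
\frac{\E_Q(W)}{m}=\kappa z_0+\frac cm\ge\kappa z_0+\frac{\phi(z_0)}{\beta\,\phi(z_\alpha)}\ge D .
\end{equation}

\subsection{Removing the weight}

Let $\rho=\sup_{Q\in\mathcal G_n}Q(A)\le1$. Since $W\le(W-m)_++m$, inequalities \eqref{weighted} and \eqref{msmall} show that
\[
\E_Q(W\mathbf 1_A)\le\beta\alpha\,\E_Q(W)+m\rho\le\left(\beta\alpha+\frac\rho D\right)\E_Q(W)
\]
for every $Q\in\mathcal G_n$. Although $m$ depends on $Q$, the constant in parentheses does not. Lemma \ref{mix} with $f=W\mathbf 1_A$ gives $P(A)\le\beta\alpha+\rho/D$ for every $P\in\mathcal G_n$. Taking the supremum over $P$ and using $D>1$, we obtain
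\[
\rho\le\frac{\beta\alpha D}{D-1}=\alpha K(\alpha).
\]

The indicator of $\{p(M,V)<\alpha\}$ is lower semicontinuous. By \eqref{inclusion} and Appendix \ref{reduction}, $\Pr\{p(M,V)<\alpha\}\le\alpha K(\alpha)$ under Assumption 1, for all $\alpha<\Pb(1/\kappa)$. The extrema in \eqref{constants} are attained in ranges that are locally bounded in $\alpha$, so $K$ is continuous. Letting the level decrease to a given $\alpha\le0.1$ proves \eqref{main}.

\subsection{Properties of the constant}

Write $u=z_\alpha$ and $z=u+\delta$ in \eqref{constants}. Then
\[
\beta-1=\max_{\delta\ge0}\,e^{-u\delta-\delta^2/2}\left\{1-\frac{a(u+\delta)}{a(u)}\right\},\qquad
D=\min_{\delta\ge0}\left\{\kappa(u+\delta)+\frac{e^{-u\delta-\delta^2/2}}{\beta}\right\}.
\]
Both factors in the first expression are nonnegative and nonincreasing in $u$, the second by log-convexity of $a$. So $\beta$ is nonincreasing in $u$. For fixed $\delta$ and $\beta\ge1$, the function minimised in $D$ has derivative in $u$ at least
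\[
\kappa-\delta e^{-u\delta}\ge\kappa-\frac1{eu}>0,
\]
and it is decreasing in $\beta$. So $D$ is nondecreasing in $u$. It follows that $K$ is nonincreasing in $u$, that is, nondecreasing in $\alpha$.

By \eqref{mills}, $-a'(z)=1-za(z)\le a(z)/z\le a(u)/u$ for $z\ge u$. Hence $1-a(u+\delta)/a(u)\le\delta/u$, and
\[
\beta-1\le\max_{\delta\ge0}\frac{\delta e^{-u\delta}}{u}=\frac1{eu^2}.
\]
Together with $D>\kappa u$, this gives \eqref{closed}. \hfill$\square$

\section{Proof of Proposition \ref{prop}}\label{proof3}

Let $d=(u_*-r)/2$ and $\varepsilon_n=d/\sqrt{2\log n}$, with $n$ so large that $\varepsilon_n<1$. With independent standard normal $\xi,\xi_0,\xi_1,\dots$, put
\[
Z_k=(1-\varepsilon_n^2)^{1/2}\,\xi+\varepsilon_n\xi_k,\qquad k=0,\dots,n .
\]
Each $Z_k$ has variance one. As $n\to\infty$, we have $M\to\xi+d$ and $\min_kZ_k\to\xi-d$ in probability. On the event $\xi>r+d$, apart from a set whose probability tends to zero, we therefore have $\min_kZ_k>r$ and $M>r+2d=u_*$. Then $N=0$ and $q<\alpha$. Hence
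\[
\liminf_{n\to\infty}\Pr(q\le\alpha)\ge\Pb(r+d)=\Pb\left(\frac{u_*+r}2\right).
\]
The last assertion follows from $u_*^2\sim2\log(1/\alpha)$ and $\log\Pb(z)\sim-z^2/2$. \hfill$\square$

\end{document}
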